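\documentclass{article}
\usepackage{times, amsmath, amsthm, amssymb}
\theoremstyle{definition}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mO}{\mathcal{O}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{The $V$-filtration for tame unit $F$-crystals from a $p$-basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stadnik proved that a unit $F$-crystal which is tamely ramified along a smooth divisor has a unique $V$-filtration, whose graded piece of degree zero computes the unipotent tame nearby cycles. A short proof of both statements is given. The filtration is defined by a valuation, and its compatibility with Frobenius is read off from the expansion of a section in a $p$-basis. The construction needs no Abhyankar lemma, \'etale descent or decomposition into characters. The comparison with nearby cycles follows from the axioms and Hensel's lemma.
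\end{abstract}

\tableofcontents

\section{Introduction}

The $V$-filtration of Kashiwara and Malgrange (\cite{Kas} and \cite{Mal}) describes nearby cycles in terms of $\mathcal{D}$-modules. For $\FF_p$-sheaves in characteristic $p$, the Riemann-Hilbert correspondence of Katz and Emerton-Kisin (\cite{Ka} and \cite{EK}) puts unit $F$-modules in the place of $\mathcal{D}$-modules. Stadnik \cite{St} found axioms for a $V$-filtration in this setting and constructed one for tame crystals. The purpose of this paper is to give a simpler proof of his main results \cite[3.3.5 and 4.2.1]{St}. Let $X$ be a smooth variety over an algebraically closed field $\Bbbk$ of characteristic $p>0$, let $Z$ be a smooth divisor, and let $j:U=X\setminus Z\to X$ be the inclusion.

\medskip
\noindent\textbf{Theorems \ref{mainthm} and \ref{compthm}} (Stadnik). Let $\mM$ be a unit $F$-crystal on $U$ which is tame along $Z$.
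\begin{enumerate}
\item There is exactly one $V$-filtration along $Z$ on $j_*\mM$. Its graded piece $\Psi_Z^{un}(\mM)=\Gr^0_V j_*\mM$ is a unit $F$-crystal on $Z$.
\item If $Z$ is defined by a function $f$, then
$$\Psi_f^{un,tame}(\Sol_U\mM)\simeq \Sol_Z(\Psi_Z^{un}(\mM))$$
as \'etale sheaves on $Z$, naturally in $\mM$.
\end{enumerate}

The substantial axiom asks that Frobenius induce isomorphisms $F_Z^*\Gr^r\cong\Gr^{pr}$ along the whole of $Z$. In \cite{St} it is verified for Kummer coverings by decomposing under the Galois group. The general case is reached by Abhyankar's lemma in the form given by Grothendieck and Murre \cite[2.3.4]{GM}, together with lemmas for pulling back, descending and gluing filtrations. The comparison with nearby cycles makes a second reduction to Kummer coverings.

Here the case of Kummer coverings and the reduction to it are both replaced by one formula. Take coordinates $x_1,\dots,x_d$ with $Z=\{x_1=0\}$. The unit condition says that each section of $j_*\mM$ has a unique expansion $\sum x^\alpha F(m_\alpha)$ with $0\le\alpha_i<p$. Tameness gives an order of vanishing $v$ along $Z$ such that
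$$v\Big(\sum_\alpha x^\alpha F(m_\alpha)\Big)=\min_\alpha\big(\alpha_1+p\,v(m_\alpha)\big).$$
This identity is proved at the generic point of $Z$. The coefficients $m_\alpha$, however, are sections over the entire coordinate chart. The axiom therefore follows along all of $Z$, with no information about a covering at the other points of $Z$.

Several ingredients come from earlier work. Filtering by a valuation is Stadnik's construction for Kummer coverings \cite[\S3.1]{St}. The uniqueness proof below condenses his argument by iteration of $F$ \cite[\S3.2]{St}, in the manner of Tate's argument for canonical heights. Lemma \ref{keylem} is an instance of the classical criterion for valuation independence (see \cite{BCK}), and norms on Frobenius modules over valued fields are studied in \cite[\S5.3]{Co}. Expansion in a $p$-basis is a standard tool for test ideals \cite{BMS}. The closest later work is that of St\"abler \cite{Sta}, who identifies Stadnik's filtration, up to reindexing, with a test module filtration. Related structures appear in Shiho's work on parabolic unit-root $F$-lattices \cite{Sh} and in Takeuchi's Bernstein-Sato theory \cite{Ta}. No result from the papers named in this paragraph is used in the proofs.

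Section two recalls two textbook facts and proves the displayed formula for scalars. Section three treats uniqueness and existence, and section four treats nearby cycles. The applications to $\bA^1$ in \cite[\S5]{St} are not revisited.

\medskip
\noindent\textbf{Generalizations.} Tameness is used only at the generic points of $Z$, and $X$ is never assumed to be affine. The proofs in section three need only that $\Bbbk$ is perfect.

\section{Preliminary Material}

The notation $X$, $Z$, $U$, $j$ is kept throughout. The function field of $X$ is $K$, the ideal sheaf of $Z$ is $\mI_Z$, and $\iota:Z\to X$ is the inclusion. The absolute Frobenius of a scheme $Y$ is $F_Y$. Multi-indices $\alpha$ always have entries in $\{0,\dots,p-1\}$.

\subsection{Two facts from algebraic geometry}

The first fact restates that the relative Frobenius of an \'etale morphism is an isomorphism. It implies that $F_Y$ is faithfully flat when $Y$ is smooth over $\Bbbk$.

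\begin{fact}\label{pbasis}\cite[Tag 0EBS]{SP} If $R$ is \'etale over a localization of $\Bbbk[x_1,\dots,x_d]$, then every element of $R$ is uniquely of the form $\sum_\alpha x^\alpha a_\alpha^p$ with $a_\alpha\in R$.
\end{fact}

\begin{fact}\label{hensel}\cite[I.4.2]{Mi} (Hensel's lemma) Let $A$ be a Henselian local ring. If $q$ polynomials in $A[y_1,\dots,y_q]$ have a common zero over the residue field at which their Jacobian matrix is invertible, then they have a common zero in $A^q$.
\end{fact}

A \emph{chart} is an affine open $\Spec R\subset X$ with an \'etale map $(x_1,\dots,x_d)$ to $\bA^d$, such that $t:=x_1$ generates the ideal of $Z$ and $R/tR$ is a domain. Since $X$ and $Z$ are smooth, every point of $Z$ lies in a chart. Note that $R/tR$ is \'etale over $\Bbbk[x_2,\dots,x_d]$.

\subsection{Tame ramification along a smooth divisor}

\begin{df} Let $\zeta$ be a generic point of $Z$. A \emph{tame extension at $\zeta$} is a finite separable extension $L/K$ with a valuation $v$ extending the order of vanishing at $\zeta$, such that
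\begin{enumerate}
\item $v(L^\times)=\frac1e\ZZ$ with $p\nmid e$;
\item the residue field of $v$ is separable over that of $\zeta$.
\end{enumerate}
As usual, $v(0)=\infty$.
\end{df}

\begin{lem}\label{keylem} Let $(L,v)$ be a tame extension at $\zeta$, and let $x_1,\dots,x_d$ be the coordinates of a chart containing $\zeta$. For any elements $a_\alpha\in L$,
$$v\Big(\sum_\alpha x^\alpha a_\alpha^p\Big)=\min_\alpha\big(\alpha_1+p\,v(a_\alpha)\big).$$
\end{lem}
\begin{proof}
The residue field $\lambda$ of $v$ is finite and separable over $\Bbbk(x_2,\dots,x_d)$, and the term $x^\alpha a_\alpha^p$ has value $\alpha_1+p\,v(a_\alpha)$. Assume that not all terms vanish, and let $\beta$ attain the minimum. After dividing every $a_\alpha$ by $a_\beta$, the minimum is $\beta_1$.

If $\alpha$ also attains the minimum, then $e(\beta_1-\alpha_1)=p\,e\,v(a_\alpha)\in p\ZZ$. As $p\nmid e$, this forces $\alpha_1=\beta_1$ and $v(a_\alpha)=0$. Thus $t^{-\beta_1}\sum x^\alpha a_\alpha^p$ lies in the valuation ring, with residue
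$$\sum_{\alpha\text{ attaining the minimum}} x_2^{\alpha_2}\cdots x_d^{\alpha_d}\,\overline{a}_\alpha^{\,p}.$$
The monomials in this sum are distinct and the $\overline a_\alpha$ are nonzero. By \ref{pbasis} applied to $\lambda$, the sum is nonzero.
\end{proof}

\subsection{Unit $F$-modules and tame $F$-crystals}

\begin{df} A \emph{unit $F$-module} on a smooth $\Bbbk$-scheme $Y$ is a quasi-coherent sheaf $\mM$ with a $p$-linear endomorphism $F$ whose linearization
$$F_Y^*\mM\to\mM,\qquad a\otimes m\mapsto aF(m),$$
is an isomorphism. It is a \emph{unit $F$-crystal} if it is also coherent. In that case $\Sol_Y\mM$ denotes the kernel of $1-F$ on the \'etale site of $Y$.
\end{df}

A unit $F$-crystal is locally free. Indeed, each Fitting ideal $\mathfrak a$ of a stalk satisfies $\mathfrak a=\mathfrak a^{[p]}\subset\mathfrak a^2$, so is zero or the unit ideal by Nakayama's lemma. By Katz's theorem \cite[4.1.1]{Ka}, $\Sol_Y$ is an equivalence from unit $F$-crystals to $\FF_p$-local systems, with inverse $\mL\mapsto\mL\otimes_{\FF_p}\mO_Y$. That theorem is needed below only in Remark \ref{dualrem}.

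For a unit $F$-crystal $\mM$ on $U$ and a field $L\supset K$, let $\mM_K$ be the generic fiber and put $\mM_L=\mM_K\otimes_KL$, with $F(m\otimes a)=F(m)\otimes a^p$.

\begin{df}\label{tamedf} A unit $F$-crystal $\mM$ on $U$ is \emph{tame} if at each generic point of $Z$ there is a tame extension $(L,v)$ such that $\mM_L$ has a basis fixed by $F$.
\end{df}

The definition in \cite[3.3.1]{St} asks that $\mM$ be trivialized by a tamely ramified covering of a neighborhood of each closed point of $Z$. It implies \ref{tamedf}: take for $L$ the fraction field of the local ring of such a covering at a point above the given generic point of $Z$.

\section{The $V$-filtration of a tame $F$-crystal}

\subsection{Motivating example: rank one on the line}

Let $Z$ be the origin of $\bA^1$, and let $\mM=\Bbbk[t^{\pm1}]\,m$ with $F(m)=t^am$. Put $b=a/(p-1)$. The vector $u=t^{-b}m$, defined over a tame extension, is fixed by $F$. An order of vanishing which is multiplied by $p$ under $F$ must give $u$ order zero, and hence give $t^nm$ order $n+b$. This suggests a rule in any rank: write a section in a basis fixed by $F$ and take the least valuation of its coordinates.

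\subsection{Definition and uniqueness}

For a descending filtration $(V^r)_{r\in\QQ}$, write $V^{>r}=\bigcup_{s>r}V^s$ and $\Gr^r=V^r/V^{>r}$. It is \emph{discrete and left continuous} if there is a set $J\subset\QQ$, finite in every bounded interval, such that $V^r=V^s$ whenever $r<s$ and $[r,s)\cap J=\emptyset$.

\begin{df}\label{vdef} A \emph{$V$-filtration} along $Z$ on a unit $F$-module $\mN$ on $X$ is a descending filtration $(V^r)_{r\in\QQ}$ by quasi-coherent submodules with the following properties.
\begin{enumerate}
\item[(V1)] It is exhaustive, discrete and left continuous, and it is separated on the stalk at each point of $Z$.
\item[(V2)] $V^0$ is coherent.
\item[(V3)] $\mI_ZV^r\subset V^{r+1}$. For $r\ne-1$ equality holds, and multiplication by a local equation of $Z$ is an isomorphism $\Gr^r\to\Gr^{r+1}$.
\item[(V4)] $F(V^r)\subset V^{pr}$, and the induced map $F_Z^*\Gr^r\to\Gr^{pr}$ is an isomorphism whenever $\Gr^r\neq0$.
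\end{enumerate}
\end{df}

\begin{rem} These are the \emph{super-specializing} filtrations of \cite[3.2.1 and 3.2.3]{St}. A power of $\mI_Z$ is allowed there in the first inclusion of (V3). This gives the same notion, since $\mI_ZV^{-1}\subset\mI_ZV^{-1-\epsilon}=V^{-\epsilon}=V^0$ for small $\epsilon>0$. Separatedness has to be understood along $Z$, because the other axioms force $V^r|_U=\mN|_U$.
\end{rem}

\begin{lem}\label{rootlem} Let $V^\cdot$ be a $V$-filtration on $\mN$, and let $m$ be a section of $\mN$ over an affine open. If $F(m)\in V^{pr}$, then $m\in V^r$.
\end{lem}
\begin{proof}
If $m\notin V^r$, then by (V1) there is an $s<r$ with $m\in V^s\setminus V^{>s}$. The map $\Gr^s\to F_Z^*\Gr^s\cong\Gr^{ps}$ induced by $F$ is injective because $F_Z$ is faithfully flat. Hence $F(m)$ is not in $V^{>ps}$, which contains $V^{pr}$.
\end{proof}

\begin{pro}\label{uniqpro} Let $\varphi:\mM\to\mM'$ be a morphism of unit $F$-crystals on $U$, and let $V^\cdot$ and $W^\cdot$ be $V$-filtrations on $j_*\mM$ and $j_*\mM'$. Then $\varphi(V^r)\subset W^r$ for all $r$. In particular, $j_*\mM$ has at most one $V$-filtration.
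\end{pro}
\begin{proof}
Work on an affine open where $\mI_Z=(t)$. Since $t$ acts bijectively on both modules, (V3) gives $V^{n+1/2}=t^nV^{1/2}$ and $W^{n+1/2}=t^nW^{1/2}$ for all $n\in\ZZ$. The module $V^{1/2}\subset V^0$ is finitely generated, so $\varphi(V^{1/2})\subset W^{1/2-c}$ for some integer $c$. Multiplying by powers of $t$ and rounding indices gives
$$\varphi(V^r)\subset W^{r-c-1}\qquad\text{for all }r\in\QQ.$$
If $m\in V^r$, then $F^n(\varphi(m))\in\varphi(V^{p^nr})\subset W^{p^nr-c-1}$ for every $n\geq0$. By \ref{rootlem}, $\varphi(m)\in W^{r-(c+1)/p^n}$. Left continuity gives $\varphi(m)\in W^r$. For the last assertion take $\varphi$ to be the identity.
\end{proof}

\subsection{Existence}

\begin{thm}\label{mainthm}(Main Theorem) If $\mM$ is a tame unit $F$-crystal on $U$, then $j_*\mM$ has a unique $V$-filtration along $Z$, and $\Gr^0$ is a unit $F$-crystal on $Z$.
\end{thm}
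\begin{proof}
Uniqueness is \ref{uniqpro}. For each generic point $\zeta$ of $Z$, choose a tame extension $(L,v)$ and a basis $u_1,\dots,u_n$ of $\mM_L$ fixed by $F$. Put $v_\zeta(\sum a_iu_i)=\min_iv(a_i)$. For $a\in L$ and $m\in\mM_L$,
\begin{equation}\label{basic}
v_\zeta(am)=v(a)+v_\zeta(m),\quad v_\zeta(F(m))=p\,v_\zeta(m),\quad v_\zeta(m)\in\tfrac1e\ZZ\ \text{ if }m\ne0.
\end{equation}
Sections of $j_*\mM$ over a nonempty open $X'\subset X$ embed in $\mM_K$, since $\mM$ is locally free. Define $\mO_X$-submodules $V^r\subset j_*\mM$ by
$$V^r(X')=\{m\in (j_*\mM)(X') : v_\zeta(m)\ge r\text{ for all generic points $\zeta$ of $Z$ in $X'$}\}.$$
There are finitely many $\zeta$, and a local equation of $Z$ acts bijectively on $j_*\mM$. So \eqref{basic} gives (V1), (V3) even for $r=-1$, and $F(V^r)\subset V^{pr}$. It also shows that $\Gr^r=0$ unless $r$ lies in the ring $\ZZ_{(p)}$ of rational numbers with denominator prime to $p$.

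As $V^r|_U=\mM$, the remaining conditions can be checked on a chart $\Spec R$. It contains a single $\zeta$. Write $v$ for $v_\zeta$, and write $N$ and $V^r$ for the modules of sections of $j_*\mM$ and $V^r$ over the chart.

\medskip
\emph{Quasi-coherence.} Let $0\ne g\in R$. If $v(g)=0$, then $V^r[1/g]$ consists of the $m\in N[1/g]$ with $v(m)\ge r$. If $v(g)>0$, then $V^r[1/g]=N[1/g]$. In either case this is the module which the definition assigns to $\Spec R[1/g]$.

\medskip
\emph{Coherence.} The module $N$ is finitely generated and projective over $R[1/t]$, so there is a linear injection $\ell:N\to R[1/t]^q$. Extend it to $\mM_L\to L^q$, and choose an integer $c$ such that all coordinates of all the $\ell(u_i)$ have value at least $-c$. For $m\in V^0$, the coordinates of $\ell(m)$ lie in $R[1/t]$ and have value at least $-c$. As $t$ is prime, they lie in $t^{-c}R$. Thus $V^0$ embeds in $(t^{-c}R)^q$, which proves (V2).

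\medskip
\emph{Frobenius.} The unit condition on $\mM$ says that $F_{\Spec R}^*N\to N$ is bijective. By \ref{pbasis}, this means that
$$\Phi:\bigoplus_\alpha N\to N,\qquad (m_\alpha)\mapsto\sum_\alpha x^\alpha F(m_\alpha)$$
is an isomorphism of additive groups. If $m_\alpha=\sum_ia_{\alpha i}u_i$, then the coefficient of $u_i$ in $\sum x^\alpha F(m_\alpha)$ is $\sum_\alpha x^\alpha a_{\alpha i}^p$. Applying \ref{keylem} to each coefficient gives
$$v\Big(\sum_\alpha x^\alpha F(m_\alpha)\Big)=\min_\alpha\big(\alpha_1+p\,v(m_\alpha)\big).$$
Hence $\Phi$ carries $\bigoplus V^{r-\alpha_1/p}$ onto $V^{pr}$ and $\bigoplus V^{>r-\alpha_1/p}$ onto $V^{>pr}$. It therefore induces a bijection
$$\bigoplus_\alpha\Gr^{r-\alpha_1/p}\longrightarrow\Gr^{pr}.$$
Let $r\in\ZZ_{(p)}$. The summands with $\alpha_1\neq0$ vanish, because then $r-\alpha_1/p\notin\ZZ_{(p)}$. By \ref{pbasis} for $R/tR$, the others make up $F_Z^*\Gr^r=\bigoplus_{\alpha_1=0}x^\alpha\otimes\Gr^r$, and the bijection is $a\otimes m\mapsto aF(m)$. This proves (V4). The case $r=0$, together with (V2), shows that $\Gr^0$ is a unit $F$-crystal.
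\end{proof}

\section{Tame nearby cycles}

In this section $Z$ is the scheme of zeros of a function $f:X\to\bA^1$. Direct and inverse images are taken on \'etale sites.

\subsection{Definitions}

Let $S$ be the strict Henselization of $\bA^1$ at the origin and $\eta$ its generic point. The maximal tame extension $\eta^t$ of $\eta$ is obtained by adjoining the $n$-th roots of the coordinate for all $n$ prime to $p$. Its Galois group $G=\varprojlim\mu_n$ is procyclic. Let $S^t$ be the normalization of $S$ in $\eta^t$. The scheme $X^t=X\times_{\bA^1}S^t$ has special fiber $\bar\iota:Z\to X^t$ and generic fiber $\bar\jmath:U^t\to X^t$.

\begin{df}(\cite[Expos\'e I, 2.7]{SGA7}, \cite[\S4.1]{St}) For an \'etale sheaf $\mL$ of $\FF_p$-vector spaces on $U$ and a tame unit $F$-crystal $\mM$ on $U$, put
$$\Psi_f^{un,tame}(\mL)=\big(\bar\iota^{\,*}\bar\jmath_*(\mL|_{U^t})\big)^G,\qquad \Psi_Z^{un}(\mM)=\Gr^0_Vj_*\mM.$$
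\end{df}

The second construction is a functor by \ref{uniqpro}. The first has the following standard description.

\begin{lem}\label{invlem} Pulling back sections gives an isomorphism $\iota^*j_*\mL\cong\Psi_f^{un,tame}(\mL)$.
\end{lem}
\begin{proof}
Let $A$ be the strictly Henselian local ring of $X$ at a geometric point of $Z$. That of $X^t$ is $\varinjlim_{p\nmid n}A[f^{1/n}]$, since each $A[f^{1/n}]$ is finite and local over $A$. On stalks, the pullback map is therefore
$$\Gamma(\Spec A[1/f],\mL)\longrightarrow\varinjlim_{p\nmid n}\Gamma(\Spec A[f^{\pm1/n}],\mL).$$
Each $A[f^{\pm1/n}]$ is an \'etale Galois extension of $A[1/f]$ with group $\mu_n$. By the sheaf axiom, the map identifies its source with the $G$-invariants of its target. Finally, taking invariants commutes with taking stalks, as the invariants are the kernel of $\sigma-1$ for a topological generator $\sigma$ of $G$.
\end{proof}

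\subsection{Compatibility with the Riemann-Hilbert correspondence}

\begin{thm}\label{compthm} For tame unit $F$-crystals $\mM$ on $U$, there is a natural isomorphism of \'etale sheaves on $Z$,
$$\Psi_f^{un,tame}(\Sol_U\mM)\simeq\Sol_Z(\Psi_Z^{un}(\mM)).$$
\end{thm}
\begin{proof}
Write $\mP^{F=1}$ for the \'etale kernel of $1-F$ on a quasi-coherent sheaf $\mP$. Since $j_*$ is left exact, \ref{invlem} identifies the left side with $\iota^*((j_*\mM)^{F=1})$. It suffices to show that the natural maps
$$\iota^*\big((j_*\mM)^{F=1}\big)\longleftarrow\iota^*\big((V^0)^{F=1}\big)\longrightarrow\Sol_Z(\Gr^0)$$
are bijective on stalks. Let $A$ be as in \ref{invlem}, and let $N_A$ and $V_A^r$ be the base changes of $j_*\mM$ and $V^r$ to $A$. By flatness the $V_A^r$ filter $N_A$. The three stalks are the kernels of $1-F$ on $N_A$, $V_A^0$ and $V^0_A/V^{>0}_A$. By the snake lemma, two statements remain to be proved.

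\begin{enumerate}
\item \emph{$1-F$ is injective on $N_A/V^0_A$.}

The proof of \ref{rootlem} applies to $V_A^\cdot$. Indeed, the isomorphisms in (V4) survive base change, and Frobenius is faithfully flat on $A/fA$, which is a filtered colimit of smooth $\Bbbk$-algebras. Suppose $m-F(m)\in V_A^0$, and choose $s<0$ with $m\in V_A^s$. Then $F(m)\in V_A^s$, so $m\in V_A^{s/p}$. Repeating, $m\in V_A^{s/p^n}$ for all $n$, and this module is $V^0_A$ for large $n$.

\item \emph{$1-F$ is bijective on $P=V_A^{>0}$.}

The module $P$ is finitely generated and equals $V_A^\epsilon$ for some $\epsilon>0$. Given $k\geq0$, for all large $n$ one has
$$F^n(P)\subset V_A^{p^n\epsilon}\subset V_A^{\epsilon+k}=f^kP.$$
An element fixed by $F$ thus lies in $\bigcap_k f^kP$, which is zero by Krull's intersection theorem.

For surjectivity, let $b\in P$. Since $b-F^n(b)\in(1-F)P$, one may assume $b\in fP$. Choose generators $m_1,\dots,m_q$ of $P$, and write $F(m_i)=\sum_la_{il}m_l$ and $b=\sum_lb_lm_l$ with $a_{il}\in A$ and $b_l\in fA$. The system
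$$y_l-\sum_ia_{il}\,y_i^p=b_l\qquad(1\le l\le q)$$
has the identity as its Jacobian matrix and has the solution $0$ over the residue field. By \ref{hensel} it has a solution in $A^q$, and then $(1-F)(\sum y_lm_l)=b$.\qedhere
\end{enumerate}
\end{proof}

\begin{rem}\label{dualrem} The convention $\Sol=\ker(1-F)$ is the one used in the proof of \cite[4.2.1]{St}. The theorem also holds for the contravariant convention of \cite{EK}, which up to a shift attaches the dual local system to a crystal. To see this, put $\mL=\Sol_U\mM$. One needs the pairing $\iota^*j_*\mL\times\iota^*j_*\mL^\vee\to\FF_p$ to be perfect. By Katz's theorem and \ref{compthm}, applied to the tame crystals $\mM$ and $\mM^\vee$, both sheaves are local systems on $Z$. It is therefore enough to look above the generic points of $Z$. There the stalks are the inertia invariants in a representation and in its dual. By tameness, inertia acts through a group of order prime to $p$, and averaging over that group shows that the pairing is perfect.
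\end{rem}

\end{document}
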